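# Smoothable del Pezzo surfaces with quotient singularities in every Picard rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hacking and Prokhorov classified the ℚ-Gorenstein smoothable del Pezzo surfaces with quotient singularities and Picard rank one. We remove the hypothesis on the Picard rank, in all degrees. Such a surface is a ℚ-Gorenstein deformation of a toric surface if and only if it is not on an explicit list of surfaces of index at most two. We also determine exactly which of these surfaces have a $\mathbb G_m$-equivariant toric degeneration. They include all those with $K^2\ge5$ and all those of index at least three.

## 1. Introduction

We work over ℂ. A *del Pezzo surface* is a normal projective surface $X$ with quotient singularities and $-K_X$ ample. We call it a *T-surface* if it has a ℚ-Gorenstein smoothing, or equivalently if all its singularities are T-singularities.

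### Previous results

- Hacking and Prokhorov [HP05, Thm. 1.2] proved that a T-surface with $\rho=1$ and $K^2\ge5$ is a ℚ-Gorenstein deformation of a toric surface. In [HP10] they treated $\rho=1$ in all degrees. The exceptions there are twenty sporadic surfaces and one one-parameter family.
- For arbitrary $\rho$, Prokhorov [Pr15] proved that a T-surface has a log canonical anticanonical divisor, and at most $\rho+2$ non-Du Val points.
- Urzúa and Zúñiga [UZ] determined which individual Wahl singularities occur in each degree. They constructed toric degenerations of their "marked" surfaces, which have one singular point.
- Zúñiga [Z] obtained toric degenerations for $\rho=2$ and $K^2=8$. He also allows $-K$ not to be ample.
- The toric T-surfaces are known: their polygons form ten mutation classes [KNP, Thm. 6].

For worse singularities in rank one see [Pr19, CU]. Here we keep the hypotheses of [HP05] on the singularities and on $-K$, and drop those on $\rho$ and $K^2$.

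### New results

A *family* is a flat projective morphism $\mathcal X\to S$ to a smooth connected curve, with del Pezzo fibres and $K_{\mathcal X}$ ℚ-Cartier. We use two notions of degeneration.

- $X$ is a *deformation of* $X_0$ if there is a family with fibre $X_0$ over $0\in S$ and fibre $X$ over another point, such that all fibres over $S\setminus\{0\}$ have the same singularities.
- $X$ has an *equivariant toric degeneration* if there is a $\mathbb G_m$-equivariant family over $\mathbb A^1$ with $X_0$ toric and $X_t\cong X$ for all $t\neq0$.

A *cyclic point of order $r$* is a point analytically isomorphic to $\frac1r(1,c)$ with $\gcd(r,c)=1$. Smooth points are cyclic of order 1.

**Theorem A.** *Let $X$ be a T-surface of any Picard rank. Then $X$ has an equivariant toric degeneration if and only if either $X$ is smooth with $K_X^2=4$, or*
$$X\text{ has a cyclic point of order } r \text{ with } rK_X^2>4.\tag{$*$}$$
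*In particular it has one if $K_X^2\ge5$, if $X$ has index at least 3, or if $X$ is not Gorenstein and $K_X^2\ge2$.*

The toric surface satisfies $\rho(X_0)\le\rho(X)$ by Lemma 2.1. So for $\rho(X)=1$ and $K_X^2\geq 5$ it is one of the weighted projective planes of [HP05, Thm. 4.1], and we recover the main theorem of that paper.

The full classification needs one construction. Fix a smooth conic $\bar E\subset\mathbb P^2$ and a point $o\notin\bar E$. Choose a coordinate $z$ on $\bar E$ in which projection from $o$ is $z\mapsto z^2$. Let $Z$ be an effective divisor of degree 8 on $\bar E$, and let $a,b$ be its multiplicities at $0,\infty$.

Blow up $o$, and then blow up the points of $Z$ successively on the strict transform of $\bar E$. Contract the strict transform of $\bar E$ and all $(-2)$-curves. The result $X(Z)$ is a T-surface with $K^2=1$ and exactly one non-Du Val point, of type $\frac14(1,1)$. Its singularities are listed in §5.

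**Definition.** The *sporadic* surfaces are the following.

- **(S1)** The Gorenstein del Pezzo surfaces with a singularity of type $D$ or $E$, and the surfaces $X(Z)$ with $\max(a,b)\ge4$.
- **(S2)** The Gorenstein del Pezzo surfaces with $K^2=1$ and singularities $4A_2$, $2A_3+2A_1$, $A_3+4A_1$ or $6A_1$, and those with $K^2=2$ and singularities $6A_1$.
- **(S3)** The surfaces $X(Z)$ with $a,b\in\{2,3\}$.

**Theorem B.** *A T-surface of any Picard rank and any degree is a deformation of a toric T-surface if and only if it is not sporadic.*

Conversely, every choice of local ℚ-Gorenstein deformations of a toric T-surface is realised globally [HP10, §3]. Thus Theorem B and [KNP] describe all T-surfaces, in the same sense in which [HP10] describes those of rank one.

**Corollary C.** *A non-sporadic T-surface, in particular any T-surface of index at least 3, has only cyclic singularities. It has at most $\rho+2$ singular points, Du Val points included.*

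### Origin of the methods

The use of anticanonical divisors comes from [HP10, Pr15]. The conic bundle in §5 appears for $\rho=1$ in [HP10, §5]. Degenerations along log canonical places of a nodal anticanonical curve are studied in [LXZ, Pe, Li]. Proposition 3.1 belongs to that circle of ideas. We prove it directly, using Okounkov polygons [LM] and Anderson's degeneration [An]. Normality of value semigroups on smooth del Pezzo surfaces was studied in [Me].

## 2. Preliminaries

Write $d=K_X^2$. We use the following known facts.

**(F1) Local deformations** [HP05, §2; HP10, §2]. A T-singularity is either Du Val of type $D$ or $E$, or is a cyclic point
$$\tfrac1{en^2}(1,enc-1)=\{xy=z^{en}\}/\mu_n,\qquad \gcd(n,c)=1.$$
The latter has order $en^2$, index $n$ and Milnor number $\mu=e-1$. For $n=1$ it is $A_{e-1}$, where $A_0$ means smooth. Its miniversal ℚ-Gorenstein deformation is
$$xy=z^{en}+\sum_{j<e}a_jz^{jn},$$
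with $a_{e-1}$ omitted if $n=1$.

The singularities of a fibre are $A_{e_1-1},\dots,A_{e_s-1}$ for a partition $e=\sum e_i$, except that the first may be replaced by $\frac1{e_1n^2}(1,e_1nc-1)$. A family is locally pulled back from the miniversal ℚ-Gorenstein deformations of its singular points. By openness of versality, if its general fibre has only T-singularities then so does every fibre.

**(F2) Noether's formula** [HP10, §2]. A T-surface satisfies $d+\rho+\sum_q\mu_q=10$. In particular $d$ is an integer.

**(F3) Complements** [Pr15, Thm. 4.1]. Every T-surface has a divisor $D_X\in|-K_X|$ with $(X,D_X)$ log canonical.

**(F4) Local structure** [KM, Thm. 4.15; Pr15, §2]. Let $X$ be a del Pezzo surface and let $D_X\in|-K_X|$ be log canonical. Off $D_X$ the singularities of $X$ are Du Val. At a point of $D_X$, either $X$ and $D_X$ are both smooth, or the pair is $(\mathbb C^2,\{uv=0\})/\mu_r$ with a diagonal action, $r\ge1$. We call the latter points *nodes*. So every non-Du Val point of $X$ is a node.

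**Lemma 2.1.** *Let the T-surface $X$ be a deformation of a toric surface $X_0$. Then $X$ has only cyclic singularities, $\rho(X_0)\le\rho(X)$, and*
$$\sum_{q\in\operatorname{Sing}X}(\mu_q+1)\le12-d.\tag{1}$$
*Inequality (1) is equivalent to $\#\operatorname{Sing}X\le\rho(X)+2$.*

*Proof.* The surface $X_0$ has $\rho(X_0)+2$ torus-fixed points. By (F2), their invariants $e$ add up to $12-d$. By (F1), the singularities of $X$ are cyclic, and their numbers $\mu_q+1$ are among the parts of partitions of these $e$. This gives (1), and shows that $\sum\mu_q$ is no larger on $X$ than on $X_0$. The rest follows from (F2). ∎

**Lemma 2.2.** *If $X$ is a deformation of $X'$, and $X'$ has an equivariant toric degeneration to $X_0$, then $X$ is a deformation of $X_0$.*

*Proof.* We may assume $X\not\cong X_0$. Choose $m$ such that $-mK$ is Cartier, relatively very ample and without higher cohomology on fibres, in both families. Let $\mathcal X\to S$ be the first family. In the Hilbert scheme, let $W$ be the set of its fibres over $S\setminus\{0\}$, embedded by all bases of $H^0(-mK)$.

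The set $W$ is the image of a frame bundle, so it is irreducible and constructible. Its closure is PGL-invariant and contains $[X']$. Hence it contains $[X_0]$.

Take an irreducible curve in $\overline W$ that passes through $[X]$ and $[X_0]$ and meets the interior of $W$ in $\overline W$. Normalise it, and delete the finitely many points not mapping to $W$, except for one point over $[X_0]$.

The pullback of the universal family has normal irreducible fibres, so its total space is normal. On it, $\mathcal O(1)$ and $-mK$ agree on the generic fibre. They therefore differ by a linear combination of fibres, so $mK$ is Cartier. This is the required family. ∎

## 3. Toric degenerations from an anticanonical cycle

In this section $X$ is any del Pezzo surface, and $D_X\in|-K_X|$ is log canonical with at least one node.

Let $\pi:Y\to X$ be the minimal resolution and $D$ the reduced preimage of $D_X$. By (F4), $D$ is a nodal curve and $K_Y+D=\pi^*(K_X+D_X)\sim0$. The curve $D$ is connected because $D_X$ is ample. By adjunction it is a cycle of rational curves.

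Blowing up a node of $D$ and taking the reduced preimage preserves these properties. A *cycle model* is a pair $(Y,D)$ obtained by finitely many such blow-ups in which $D$ has at least three components.

**Proposition 3.1.** *Suppose that on some cycle model there is a component $C$ of $D$ such that $D-C$ supports a ℚ-divisor of positive self-intersection. Then $X$ has an equivariant toric degeneration.*

*Proof.* Write $D=C+D_1+\dots+D_n$ in cyclic order, and put $p=C\cap D_1$. For $f\in\mathbb C(Y)^*$ define
$$\nu(f)=(i,j),\qquad i=\operatorname{ord}_Cf,\quad j=\operatorname{ord}_p\big((f/x^i)|_C\big),$$
where $x$ is a fixed local equation of $C$ at $p$. The ℚ-divisor $L=\pi^*D_X$ is nef, big and supported on $D$. The anticanonical ring of $X$ is $R=\bigoplus R_m$, where
$$R_m=\{f:\operatorname{div}f+mL\ge0\}\cup\{0\}.$$
We will find a rational convex polygon $\Delta$ such that
$$\nu(R_m\setminus0)=m\Delta\cap\mathbb Z^2\qquad\text{for all }m\ge1.\tag{2}$$

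**Step 1: definition of $\Delta$.** The intersection matrix of the connected chain $D-C$ has a positive eigenvalue. By Perron–Frobenius, its largest eigenvalue has an eigenvector with positive entries. A rational approximation of this vector gives $H=\sum h_kD_k$ with all $h_k>0$ and all $H\cdot D_k>0$. Thus $H$ is nef and big, with support exactly $D-C$.

In particular $-K_Y\sim D$ is big. A smooth rational surface with big anticanonical divisor is a Mori dream space [TVV]. Its pseudo-effective cone is therefore a finite union of rational polyhedral cones, on each of which the Zariski decomposition is linear [HK].

Write $L=lC+L'$ with $L'$ supported on $D-C$, and put $G_s=L'-sC$. Let $\tau\in\mathbb Q$ be the largest $s$ for which $G_s$ is pseudo-effective. For $-l\le s\le\tau$ let $G_s=P_s+N_s$ be the Zariski decomposition, regarded as an equality of divisors. It has two properties.

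(a) *$C$ is not a component of $N_s$.* The function $s\mapsto\operatorname{mult}_CN_s$ is convex, and it vanishes at $s=-l$ because $L$ is nef. Suppose it has value $\delta>0$ at $s$. Then $P_s+(N_s-\delta C)$ is the Zariski decomposition of $G_{s+\delta}$. So the function vanishes at $s+\delta$, contradicting convexity.

(b) *A component $\Gamma\not\subset D$ of $N_s$ does not pass through $p$.* Indeed $\Gamma^2<0$, so $D\cdot\Gamma=\Gamma^2+2-2p_a(\Gamma)\le1$. But $D$ has multiplicity 2 at $p$.

Let $c(s)$ be the coefficient of $D_1$ in $P_s$, and set
$$\Delta=\{(s,u):\ -l\le s\le\tau,\ \ 0\le u+c(s)\le P_s\cdot C\}.$$
This is a finite union of rational polytopes.

**Step 2: the inclusion $\subset$ in (2).** Let $f\in R_m$ have $\nu(f)=(i,j)$, and put $s=i/m\ge-l$. The divisor $\operatorname{div}f+mG_s$ is effective. Hence $s\le\tau$, and this divisor contains $mN_s$.

So $\operatorname{div}f+mP_s$ is effective, and it does not contain $C$. By (b), its local intersection number with $C$ at $p$ is $j+mc(s)$. This number lies between 0 and $mP_s\cdot C$, so $(i,j)\in m\Delta$.

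**Step 3: the inclusion $\supset$ in (2).** Let $(i,j)\in m\Delta\cap\mathbb Z^2$ and $s=i/m$. By (a) we can write
$$P:=mP_s=-iC+\sum_kp_kD_k-\sum_{\Gamma\not\subset D}n_\Gamma\Gamma,\qquad n_\Gamma\ge0.$$
Define the integral divisor
$$A=-iC+\sum_k\lfloor p_k\rfloor D_k-\sum_\Gamma\lfloor n_\Gamma\rfloor\Gamma.$$
Comparing coefficients gives $A\le mG_s\le mL$.

For small rational $\varepsilon>0$, the coefficient of $D_k$ in $\lceil P+\varepsilon H\rceil$ is $\lfloor p_k\rfloor+1$. Since $K_Y\sim-D$, we obtain
$$A-C\sim K_Y+\lceil P+\varepsilon H\rceil.$$
The divisor $P+\varepsilon H$ is nef and big. On a surface, Kawamata–Viehweg vanishing needs no normal crossing hypothesis [Sa, Thm. 5.1]. So $H^1(Y,A-C)=0$, and the restriction $H^0(Y,A)\to H^0(C,A|_C)$ is surjective.

The condition $(i,j)\in m\Delta$ says
$$-p_1\le j\le-iC^2+p_n-\sum n_\Gamma\,\Gamma\cdot C.$$
Replacing each $n_\Gamma$ by $\lfloor n_\Gamma\rfloor$ can only increase the right side. Since $j$ is an integer, it follows that
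$$-\lfloor p_1\rfloor\le j\le-iC^2+\lfloor p_n\rfloor-\sum\lfloor n_\Gamma\rfloor\,\Gamma\cdot C.$$
Equivalently, $0\le j+\lfloor p_1\rfloor\le A\cdot C$.

As $C\cong\mathbb P^1$, some section of $A|_C$ vanishes at $p$ to order exactly $j+\lfloor p_1\rfloor$. A lift of this section is an element $f\in H^0(Y,A)\subset R_m$ with $\nu(f)=(i,j)$. This proves (2).

**Step 4: the degeneration.** Since $\nu$ is additive, (2) shows that the rational points of $\Delta$ are closed under taking midpoints. So $\Delta$ is convex. It is two-dimensional because $\#\nu(R_m\setminus0)=\dim R_m$ grows quadratically.

Choose $m$ such that $mK_X$ is Cartier and $m\Delta$ is a lattice polygon. By (2), the value semigroup of the Veronese ring $R^{(m)}$ consists of all lattice points in the cone over $m\Delta$. Lattice polygons are normal, so this semigroup is generated in degree one, and hence so is $R^{(m)}$.

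When the value semigroup is finitely generated, Anderson [An, §5] constructs a filtration of the ring whose Rees algebra is finitely generated and flat over $\mathbb C[t]$, with the semigroup algebra as special fibre. Taking Proj gives an equivariant flat projective morphism $\mathcal X\to\mathbb A^1$ with $\mathcal X\setminus X_0\cong X\times\mathbb G_m$. Here $X_0$ is the normal toric surface of $\Delta$, so $\mathcal X$ is normal.

For suitable $k$, the sheaf $\mathcal O(k)$ is a relatively ample line bundle that agrees with $\mathcal O(-kmK_{\mathcal X})$ off $X_0$. Since $X_0$ is a principal prime divisor, the two sheaves are isomorphic on $\mathcal X$. Thus $K_{\mathcal X}$ is ℚ-Cartier and $-K_{X_0}$ is ample. ∎

**Corollary 3.2.** *If $D_X$ has a node at a point of order $r$ with $rK_X^2>4$, then $X$ has an equivariant toric degeneration.*

*Proof.* Near the node the pair is $(\mathbb C^2,\{uv=0\})/\mu_r$. Let $X^+\to X$ be the modification given there by the quotient of the blow-up of the origin, and let $C$ be its exceptional curve.

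The curve $\{uv=0\}$ has multiplicity 2 and the quotient map has degree $r$. So the strict transform $D^+$ of $D_X$ satisfies
$$(D^+)^2=K_X^2-4/r>0.$$
The modification is locally toric, so some cycle model dominates $X^+$. The pullback of $D^+$ to that model is supported on $D-C$. Apply Proposition 3.1. ∎

## 4. Proof of Theorem A

A non-Du Val T-singularity has order $en^2\ge4$, with equality only for $\frac14(1,1)$. So the last sentence of Theorem A follows from the equivalence.

### Sufficiency

**Case 1: $X$ is not Gorenstein and satisfies $(*)$.** If some non-Du Val point has order $r$ with $rd>4$, apply (F3), (F4) and Corollary 3.2.

Otherwise $d=1$ and every non-Du Val point is $\frac14(1,1)$. By Lemma 5.1 below, whose proof does not use Theorem A, we have $X\cong X(Z)$. By $(*)$, $X$ has an $A_n$ point with $n\ge4$. Lemma 5.2 gives a log canonical anticanonical divisor with a node there, and Corollary 3.2 applies.

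**Case 2: $X$ is smooth and $d\ge4$.** Either $X=\mathbb P^1\times\mathbb P^1$, which is toric, or $X$ is the blow-up of at most five points of $\mathbb P^2$, no three collinear. Choose a triangle of lines that contains these points in its smooth locus, with at most one of them on one of the sides. Its strict transform is an anticanonical cycle $C+D_1+D_2$ with $D_1^2\ge0$. Then $(kD_1+D_2)^2>0$ for large $k$, and Proposition 3.1 applies.

**Case 3: $X$ is singular, Gorenstein and satisfies $(*)$.** We use the standard descriptions of these surfaces [De]. For $d\ge5$ all singularities are of type $A$. So in every case $X$ has an $A_n$ point $q$ with $n\ge1$ and $(n+1)d>4$.

It suffices to find $D_X\in|-K_X|$ that has an ordinary double point at $q$ and is smooth elsewhere. Indeed, near $q$ the surface is then a one-parameter smoothing $xy=t^{n+1}$ of $D_X=\{t=0\}$. So the pair is log canonical with a node at $q$, and Corollary 3.2 applies.

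- If $d\ge3$, then $-K_X$ is very ample. Take a general hyperplane section through $q$.
- If $d=2$, then $X$ is a double plane whose branch quartic has multiplicity 2 at the image of $q$. Take the preimage of a general line through that point.
- If $d=1$, then $n\geq4$. The member of $|-K_X|$ through $q$ is an irreducible Weierstrass cubic, singular only at $q$. If it were cuspidal, $X$ would have local equation $y^2=x^3+\alpha(t)x+\beta(t)$ with $\alpha(0)=\beta(0)=\beta'(0)=0$. This is $A_1$ if $\alpha'(0)\ne0$. It is $A_2$ if $\alpha'(0)=0\ne\beta''(0)$. Otherwise it is not of type $A$. So the cubic is nodal.

### Necessity

Suppose that $X$ has an equivariant toric degeneration to $X_0$, does not satisfy $(*)$, and is not smooth of degree 4. By Lemma 2.1 all points of $X$ are cyclic. Hence $d\le3$, and every point has order at most $r_0$ and index dividing $1/\sigma$, where
$$(d,r_0,\sigma)=(3,1,1),\quad(2,2,1)\quad\text{or}\quad(1,4,\tfrac12).$$

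Maximal tori of $\operatorname{Aut}X_0$ are conjugate, so we may assume that $\mathbb G_m$ acts on $X_0$ through the big torus. Let
$$\Pi=\{w\in\mathbb R^2:\langle w,v\rangle\ge-1\text{ for all primitive ray generators }v\}$$
be the polygon of $-K_{X_0}$.

At the fixed point corresponding to a vertex $w$, the function $z^n$ of (F1) has torus weight $-nw$. So the weights of the parameters $a_j$ are positive multiples of $-w$. An equivariant deformation is induced by an equivariant map to the miniversal base [Pi, Ri]. It is therefore trivial at this point unless the $\mathbb G_m$-weights of the $a_j$ are nonzero and have the same sign as that of $t$.

Consequently there is a nonzero linear function $\xi$ such that no vertex with $\xi(w)>0$ is deformed. (If $\mathbb G_m$ acts trivially on $X_0$, any $\xi$ will do.) Such a vertex has the type of a point of $X$. It therefore has order at most $r_0$ and lies in $\sigma\mathbb Z^2$.

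We now make a Sturm comparison argument. Parametrise $\partial\Pi$ counterclockwise by lattice length, as $\gamma(s)$. The total length is $K_{X_0}^2=d$. All edges are at lattice distance one from the origin, so $\det(\gamma,\gamma')=1$. At a vertex of order $r$ the two edge directions have determinant $r$. These two facts show that $\gamma'$ jumps by $-r\gamma$ at that vertex.

Put $h=\xi\circ\gamma$. The origin is interior to $\Pi$, so $h$ is positive on an interval $(s_0,s_1)$ with $s_1-s_0<d$, and vanishes at both ends. The vertices in this interval lie in $\sigma\mathbb Z^2$. After shifting the parameter, they therefore occur at times in $\sigma\mathbb Z$.

Let $g$ be the continuous piecewise linear function with $g(s_0)=0$ and $g'(s_0+)=1$ whose slope jumps by $-r_0g$ at each point of $\sigma\mathbb Z$. Its values $g_j=g(j\sigma)$ satisfy
$$g_{j+1}+g_{j-1}=(2-r_0\sigma)g_j=2\cos(\pi\sigma/d)\,g_j$$
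in each of the three cases. So $g$ is a linear function evaluated along a regular hexagon or square centred at the origin, traversed once in time $2d$. Hence $g>0$ on $(s_0,s_0+d)$.

The Wronskian $h'g-hg'$ is constant between points of $\sigma\mathbb Z$. At each such point of $(s_0,s_1)$ it jumps by $(r_0-r)hg\ge0$, where $r=0$ if there is no vertex. It equals 0 just after $s_0$. But just before $s_1$ it equals $h'(s_1-)g(s_1)<0$. This is a contradiction. ∎

## 5. The surfaces $X(Z)$

Let $Y(Z)$ be the blow-up of $\mathbb P^2$ described in §1. Let $E$ be the strict transform of the conic, and $F$ the fibre class of the pencil of lines through $o$. Then
$$-K\sim E+F,\qquad E^2=-4,\qquad E\cdot F=2.$$
The divisor $L=F+\frac12E=-(K+\frac12E)$ is nef with $L^2=1$. It is semiample by the base point free theorem. It contracts exactly $E$ and the fibre components disjoint from $E$, which are the $(-2)$-curves. So $X(Z)$ is a T-surface of degree 1.

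Following the blow-ups gives the Du Val points.

- Let $z\ne0,\infty$, and suppose $Z$ has total multiplicity $m\ge1$ at $\pm z$. The corresponding fibre is a reduced chain with self-intersections $-1,-2,\dots,-2,-1$, and $E$ meets its two ends. It gives an $A_{m-1}$ point.
- The fibre through $0$ gives no singularity if $a\le1$. It gives $2A_1$ if $a=2$, $A_3$ if $a=3$, and $D_a$ if $a\ge4$. For $a\ge2$, its only uncontracted component is a $(-1)$-curve of multiplicity 2. The same holds at $\infty$, with $b$ in place of $a$.

**Lemma 5.1.** *Let $X$ be a non-Gorenstein T-surface with $d=1$ whose non-Du Val points are all $\frac14(1,1)$. Then $X\cong X(Z)$ for some $Z$.*

*Proof.* Let $\pi:Y\to X$ be the minimal resolution and $E=E_1+\dots+E_k$ the sum of the exceptional $(-4)$-curves. Then $L:=-\pi^*K_X=-K_Y-\frac12E$.

By (F3) and §3, $Y$ has an anticanonical cycle $D\supset E$. Removing the $E_i$ from $D$ leaves $k$ chains. Each chain $A$ has $A\cdot E=2$ and contains a non-exceptional curve. So $L\cdot A=-K_Y\cdot A-1$ is a positive integer. Since $L\cdot D=1$, we get $k=1$.

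Put $F=D-E$. Then $F^2=0$, $K_Y\cdot F=-2$ and $E\cdot F=2$.

We check that the effective divisor $F$ is nef. Let $\Gamma\ne E$ be a curve with $\Gamma^2<0$. If $\Gamma$ is $\pi$-exceptional, then $F\cdot\Gamma=0$. Otherwise $L\cdot\Gamma>0$, that is, $-K_Y\cdot\Gamma>\frac12E\cdot\Gamma$. So $\Gamma$ is a $(-1)$-curve with $E\cdot\Gamma\le1$, and $F\cdot\Gamma\ge0$.

A nef class with $F^2=0$ and $K_Y\cdot F=-2$ on a rational surface is the fibre class of a $\mathbb P^1$-fibration. Since $K_Y^2=0$, eight contractions in the fibres lead to some $\mathbb F_n$. At each stage the image of $E$ has class $-K-F$. So it meets the contracted curve once transversally and stays smooth.

On $\mathbb F_n$, the image of $E$ is an irreducible bisection whose intersection with a section of square $-n$ is $1-n$. Hence $n\le1$. If $n=0$, contract the other fibre component at the last step to get $n=1$. Contracting the negative section now gives $\mathbb P^2$, a point $o$, and a smooth conic not through $o$. Thus $Y=Y(Z)$ and $X=X(Z)$. ∎

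**Lemma 5.2.** *Every $A_n$ point of $X(Z)$ with $n\ge4$ is a node of a log canonical anticanonical divisor.*

*Proof.* By the list above, the point comes from a fibre through $\pm z$ with $z\ne0,\infty$. This fibre together with $E$ is an anticanonical cycle on $Y(Z)$. Its image in $X(Z)$ is the required divisor. ∎

**Proposition 5.3.** *If $X(Z)$ is not sporadic, it is a deformation of a toric surface.*

*Proof.* By symmetry we may assume $a\le3$ and $b\le1$. Write
$$Z=a[0]+\sum_{i=1}^k\big(m_i[z_i]+m_i'[-z_i]\big),$$
with the $z_i^2\in\mathbb P^1\setminus\{0\}$ distinct. If $b=1$, one term has $z_i=\infty$ and $(m_i,m_i')=(1,0)$.

Move $(z_1,\dots,z_k)$ to $(1,\dots,1)$ along a line in $(\mathbb P^1\setminus\{0\})^k\cong\mathbb A^k$. By the list above, the general point of this line gives a surface with the same singularities as $X(Z)$. The point $(1,\dots,1)$ gives a surface $X'$ with an $A_{7-a}$ point, which has order $8-a\ge5$.

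Blowing up sections puts the surfaces $Y(Z)$ in a smooth family over the line. The positive multiples of $2L$ have no higher cohomology, by Kawamata–Viehweg vanishing. So the contraction they define commutes with base change and gives a family of the surfaces $X(Z)$.

After deleting finitely many points of the line, we see that $X(Z)$ is a deformation of $X'$. Apply Theorem A to $X'$, and then Lemma 2.2. ∎

## 6. Gorenstein surfaces

**Proposition 6.1.** *Let $X$ be a Gorenstein del Pezzo surface whose singularities are all of type $A$. If $X$ is not in (S2), it is a deformation of a toric surface.*

*Proof.* Theorem A covers $d\ge4$. Let $d\le3$, and put $k=9-d$.

**Periods.** By [De], the minimal resolution of $X$ is an iterated blow-up of $\mathbb P^2$ and has a smooth anticanonical curve. The image of that curve is a smooth plane cubic $B$. Give $B$ the group law with a flex as origin.

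For $p=(p_1,\dots,p_k)\in B^k$, let $Y_p$ be obtained by blowing up the $p_i$ successively on the strict transform of $B$. Each $Y_p$ has nef and big anticanonical class. The anticanonical models $X_p$ form a flat family with Gorenstein fibres over $B^k$. Fix $p$ with $X=X_p$.

Let $\Lambda=K^\perp\subset\operatorname{Pic}Y_p$, which is the root lattice $E_k$. Restriction to $B$ gives a homomorphism $\varphi_p:\Lambda\to\operatorname{Pic}^0B=B$. In the standard basis it is $b_0h-\sum b_ie_i\mapsto-\sum b_ip_i$. Hence the map $B^k\to\operatorname{Hom}(\Lambda,B)$, $p\mapsto\varphi_p$, is an isogeny.

The singularities of $X_p$ have the Dynkin type of the system of roots killed by $\varphi_p$. We recall why. The $(-2)$-curves are disjoint from $B$, so $\varphi_p$ kills them. Conversely, let $\alpha$ be a root with $\alpha|_B$ trivial and $-\alpha$ not effective. Riemann–Roch and duality give $h^1(\alpha-B)=h^1(-\alpha)=0$. So $\alpha$ is effective, and since $\alpha\cdot B=0$ it is a sum of $(-2)$-curves.

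Let $\Phi$ be the root system of $X$, and put $M=\Lambda/\mathbb Z\Phi$.

**The torsion of $M$ is cyclic.** Blow up $d-1$ further general points of $B$, and then the anticanonical base point. This gives a rational elliptic surface whose fibre root lattice is $\mathbb Z\Phi$ and whose Mordell–Weil group is $E_8/\mathbb Z\Phi$. Since $E_k$ is primitive in $E_8$, the torsion of this group is $M_{\rm tors}$.

By the table of Oguiso and Shioda [OS], the only fibre root lattices of type $A$ with non-cyclic torsion are
$$6A_1,\qquad A_3+4A_1,\qquad 4A_2,\qquad 2A_3+2A_1.$$
The last two have rank 8, so they require $d=1$. The first two have determinant 64, which is neither twice nor three times a square. So $A_3+4A_1\not\subset E_7$ and $6A_1\not\subset E_6$. Non-cyclic torsion therefore occurs only in (S2).

**Specialisation.** Let $V$ be the set of homomorphisms $M\to B$ that agree with $\varphi_p$ on $M_{\rm tors}$. It is a translate of an abelian subvariety of $\operatorname{Hom}(\Lambda,B)$. Let $V^\circ\subset V$ be the Zariski open set of those that kill no root outside $\Phi$. It contains $\varphi_p$.

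The cyclic group $\varphi_p(M_{\rm tors})$ lies in a circle subgroup $\mathbb R/\mathbb Z\subset B$. Let $\psi$ be general among the elements of $V$ with values in this circle. Then $\psi\in V^\circ$. Indeed, if a root $\alpha\notin\Phi$ is torsion in $M$, then $\psi(\alpha)=\varphi_p(\alpha)\ne0$. If it is not torsion, then $\psi(\alpha)$ varies with $\psi$.

Lift $\psi$ to $x\in\operatorname{Hom}(\Lambda,\mathbb R)$, and choose a closed alcove of the affine Weyl group that contains $x$. Its walls are the nodes of the extended Dynkin diagram $\widetilde E_k$. For any $y$ in the closed alcove, the roots that are integral at $y$ form a root system with a basis given by the walls through $y$ [Bo, Ch. V §3, Ch. VI §2]. This is the description used in Borel–de Siebenthal theory.

In particular, the walls through $x$ form the diagram of $\Phi$. Since $\Phi$ has type $A$, this diagram omits a node that is either the trivalent node of $\widetilde E_k$ or one of its three neighbours. Let $y$ be the vertex of the alcove opposite to that wall.

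Then $y$ lies on every wall through $x$. So $y-x$ vanishes on $\Phi$, and being real-valued it also vanishes on $M_{\rm tors}$. Thus $\psi'=y\bmod\mathbb Z$ belongs to $V$. The roots killed by $\psi'$ have diagram $\widetilde E_k$ minus the chosen node:

| $d$ | possible root systems |
|---|---|
| 3 | $3A_2,\quad A_5+A_1$ |
| 2 | $2A_3+A_1,\quad A_5+A_2,\quad A_7$ |
| 1 | $A_5+A_2+A_1,\quad 2A_4,\quad A_7+A_1,\quad A_8$ |

Each of these contains an $A_n$ with $(n+1)d>4$.

Consider the connected component through $p$ of the preimage of $V$ in $B^k$. It is irreducible and surjects onto $V$. Choose a point $p'$ in it over $\psi'$. Then $X_{p'}$ satisfies $(*)$, so if $p'=p$ we are done by Theorem A.

Otherwise join $p$ to $p'$ by an irreducible curve in this component. All but finitely many points of the curve lie over $V^\circ$. So $X$ is a deformation of $X_{p'}$. Apply Theorem A and Lemma 2.2. ∎

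## 7. Proof of Theorem B

### Non-sporadic surfaces

Let $X$ be a non-sporadic T-surface. If it is Gorenstein, apply Proposition 6.1. If it satisfies $(*)$, apply Theorem A. In the remaining case $X$ is not Gorenstein, $d=1$, and all its non-Du Val points are $\frac14(1,1)$. Then apply Lemma 5.1 and Proposition 5.3. In every case the toric surface is a T-surface, by (F1).

### Sporadic surfaces

The surfaces in (S1) have a non-cyclic singularity. Those in (S2) have $\sum(\mu_q+1)=12$. Lemma 2.1 excludes both classes.

Let $X=X(Z)$ be in (S3). Let $u=z^2$ be the coordinate on the base of the ruling. The divisor of $u$ on $Y(Z)$ has even multiplicity along every curve other than the $(-2)$-curves. So $\sqrt u$ defines a connected double cover of $X$ that is étale outside the Du Val points. In particular it is étale over the $\frac14(1,1)$ point.

Suppose that $\mathcal X\to S$ exhibits $X$ as a deformation of a toric surface $X_0$.

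*The cover spreads over the family.* In the miniversal deformation of a T-singularity, the sum of the dimensions of the local ℚ-Gorenstein deformation spaces is strictly smaller on every non-central fibre than on the central one. For cyclic points, which are the only ones here, this follows from (F1). The fibres over $S\setminus\{0\}$ all have the same singularities, so the family is analytically locally trivial along them. Hence it is topologically locally trivial there, and every such fibre has a double cover as above.

The geometric generic fibre is isomorphic, as a scheme, to a very general closed fibre. So it has such a cover too. After a finite base change, this cover is given by $\sqrt f$ for some $f\in\mathbb C(\mathcal X)$. Multiplying $f$ by a local parameter at $0\in S$ if necessary, we may assume that $\operatorname{ord}_{X_0}f$ is even.

Let $\mathcal X'$ be the normalisation of $\mathcal X$ in $\mathbb C(\mathcal X)(\sqrt f)$. After shrinking $S$ around 0, the map $\mathcal X'\to\mathcal X$ is étale in codimension one. Over $S\setminus\{0\}$ it is étale outside the Du Val points of the fibres.

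*The central fibre of the cover is toric.* The pair $(\mathcal X,X_0)$ is plt by inversion of adjunction. Hence $(\mathcal X',X_0')$ is plt and $X_0'$ is normal [KM, 5.50, 5.20, 5.51]. The surface $X_0'$ is connected because the general fibre is.

By purity, $X_0'\to X_0$ is étale over the smooth locus, so over the torus it is an isogeny. Thus $X_0'$ is the toric surface with the same fan and a sublattice of index two. In particular, exactly one point of $X_0'$ lies over each torus-fixed point of $X_0$.

*The contradiction.* The $\frac14(1,1)$ points of the nearby fibres specialise to a fixed point $q\in X_0$. By (F1), $q$ has index 2. Its local fundamental group is cyclic, so its only connected double cover that is étale off $q$ is the canonical cover.

Therefore $X_0'$ is Gorenstein at the unique point $q'$ over $q$, and so $\mathcal X'$ is Gorenstein near $q'$. But the cover is étale over the $\frac14(1,1)$ points of the nearby fibres. Their preimages are non-Gorenstein points of $\mathcal X'$ that accumulate at $q'$. This contradiction proves Theorem B. ∎

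Corollary C follows from Theorem B and Lemma 2.1.

**Remark.** In Theorem B one cannot require all the non-central fibres to be isomorphic to $X$, even without equivariance. Take a smooth surface $y^2=x^3+f_6(u,v)$ in $\mathbb P(1,1,2,3)$, and suppose it had such a degeneration. Since $H^1(-K_{X_0})=0$, the toric boundary would deform to anticanonical curves on $X$. These would be nodal, or smooth with unbounded $j$-invariant. But every anticanonical curve on $X$ is cuspidal or has $j=0$.
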